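\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bq}{\bar{\mathbf q}}
\newcommand{\bg}{\mathbf g}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A corner obstruction to Markov perfect equilibrium]{A corner obstruction to Markov perfect equilibrium: the Cournot duopoly with exhaustible resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the deterministic Cournot duopoly with exhaustible resources and a costly backstop, introduced by Harris, Howison and Sircar, has no Markov perfect equilibrium in continuous strategies. Its system of Hamilton--Jacobi equations has no solution that is $C^1$ up to the boundary. This holds for every discount rate and every viable backstop cost under linear or constant-prudence demand, and for general demand outside one explicit equality. Under linear demand we also rule out all piecewise continuous equilibria whose outputs stay away from zero when reserves are small. The proof integrates the equilibrium conditions against a complex exponential. This removes the unknown value functions and leaves a nonzero term, which is generated at the point where both stocks run out.
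\end{abstract}

\maketitle

\section{Introduction}

Competition among the owners of an exhaustible resource is naturally modeled as a differential game. Markov perfect equilibrium (MPE) is the preferred solution concept, since it does not ask producers to commit to extraction paths. However, little is known about its existence once two producers hold finite stocks. A reference model is that of \citet{HHS}. Each firm sells from its own reserve in a Cournot market, and turns to an expensive but inexhaustible backstop when the reserve is gone. These authors characterize equilibrium by a system of Hamilton--Jacobi equations, the \emph{Nash system}, which they study asymptotically and numerically. To our knowledge, whether this system has a solution, and whether the game has an MPE, has remained open even for two firms and linear demand. In this paper, we give a negative answer for the duopoly in the standard classes of strategies, and in some much larger ones.

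Our first result (Theorem \ref{th:cont}) is that no MPE is continuous, even if outputs are allowed to jump when a firm runs out of reserves. We do not assume that the value functions are differentiable or that the equilibrium is symmetric. The result holds for general demand, apart from one explicit knife-edge case that cannot occur under constant prudence. Our second result (Theorem \ref{th:disc}) concerns linear demand and strategies that may jump while both firms still hold reserves. Provided that outputs stay away from zero when reserves are small, no MPE is piecewise continuous, whatever the number and the size of the jumps. An arbitrary null set of discontinuities does not help either, unless total output falls, at least in the limit, to half of its static Cournot level. This is less than a monopolist would supply.

The difficulty arises at the corner of the state space where both stocks vanish. Once a firm is exhausted, the remaining game has one state variable, and it determines the values of \emph{both} firms. Thus the Nash system carries complete Cauchy data on both axes. This would be appropriate for a hyperbolic system, but near the corner the Nash system is elliptic. We show that the data must then satisfy a compatibility condition, even when the solution is only Lipschitz. Strategic interaction violates this condition. The defect is of second order in the backstop cost, so it is invisible to a first-order approximation in that cost.

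The limits of these results should be stated. We do not treat reserves subject to noise, or the case where the backstop is too expensive ever to be used. We do not exclude every measurable profile: discontinuous equilibria outside the classes above remain possible. For three or more firms we only exclude $C^3$ solutions of the Nash system.

The rest of the paper is laid out as follows. After reviewing related work, we prove the compatibility condition in abstract form in Section \ref{sec:method}. Section \ref{sec:model} describes the game, and Section \ref{sec:results} contains the nonexistence theorems. Section \ref{sec:ext} considers unequal costs and more firms, and Section \ref{sec:concl} concludes. The Appendices contain the dynamic programming arguments and the computations.

\subsection{Relation to the literature}

Open-loop equilibria of extraction oligopolies are well understood; see, for example, \citet{Loury}. \citet{EL} compare open-loop and feedback equilibria and find special cases in which they coincide. \citet{ST} study feedback equilibria when depletion works through rising extraction costs. Much of the work following \citet{HHS}, surveyed in \citet{LS15}, avoids having finitely many interacting stocks. One strand keeps a single exhaustible producer \citep{LedS,LS12}. Another passes to a continuum of producers \citep{CS}, for which existence has been proved in the presence of noise by \citet{GB} and \citet{GS}. \citet{LY} motivate this passage by the difficulty of the finite game, even with two players. Our results show that, without noise, the difficulty is not only a technical one.

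\citet{BS} showed that first-order Nash systems are often not hyperbolic, so that their Cauchy problem is ill posed. Ill-posedness does not by itself decide existence for a given game, in particular for one with analytic data such as linear demand. \citet{BP} and \citet{Priuli} study games with one state variable, and the latter constructs piecewise linear costs for which there is no admissible solution. \citet{JW} develop a theory of discontinuous Markov strategies for games with one state variable. Their work shows why such strategies should not be dismissed, which is our reason for including them.

Two tools come from analysis. The treatment of planar elliptic systems through the sign of the Jacobian determinant and quasiregular maps is classical; see \citet{Sverak} and \citet{AIM}. Detecting a corner by testing against complex exponentials is the idea that \citet{BPS} use in scattering theory. Here the two are combined for a fully nonlinear system whose solutions are only Lipschitz, and for which the determinant estimate may fail on a thin set.

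\section{An integral obstruction at a corner}\label{sec:method}

This section makes no reference to the game. We write $B_t=[0,t]^2$, and we call $\{x_1=0\}$ and $\{x_2=0\}$ the axes. The Jacobian $Dw$ of a map $w$ has entries $\partial_jw_i$, and $e_1,e_2$ is the standard basis of $\R^2$. Given real $2\times2$ matrices $A_1,A_2$, we set $Lp=A_1pe_1+A_2pe_2$ for $p\in\R^{2\times2}$, so that
\[
L\,Dw=A_1\partial_1w+A_2\partial_2w .
\]
The letter $C$ denotes positive constants that may change from line to line.

\begin{Assumption}\label{as:core}
The map $w:B_\delta\to\R^2$ is Lipschitz and vanishes on the axes, $Z\subset B_\delta$ is a Borel set, $R\in\R^2$, and the following hold.
\begin{enumerate}[(i)]
\item $\det(\xi_1A_1+\xi_2A_2)\neq0$ for all $\xi\in\R^2\setminus\{0\}$.
\item For some $\kappa>0$, almost everywhere in $B_\delta\setminus Z$,
\begin{align}
\det Dw&\ge\kappa|Dw|^2-C\big(|w|^2+|x|^4\big),\label{eq:det}\\
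|L\,Dw+x_1x_2R|&\le C\big(|w|+|x|\,|Dw|+|Dw|^2+|x|^3\big).\label{eq:lin}
\end{align}
\item Either $Z$ is empty, or $\det A_1=\det A_2$ and there is $\mu>0$ such that, as $x\to0$ in $Z$,
\[
x_1-x_2=o(|x|),\qquad \det Dw\to0,\qquad L\,Dw\to-\mu R .
\]
\end{enumerate}
\end{Assumption}

The set $Z$ is needed only for piecewise continuous strategies. We will use the following consequence of the Sto\"{\i}low factorization \citep[Section 5.5]{AIM}.

\smallskip
\noindent(S) \emph{If $v\in W^{1,2}_{loc}(\R^2;\R^2)$ satisfies $\det Dv\ge\kappa|Dv|^2$ a.e.\ for some $\kappa>0$, then $v$ is a holomorphic function composed with a homeomorphism. In particular, if $v$ vanishes on a nonempty open set, then $v=0$.}

\begin{Theorem}[Compatibility at the corner]\label{th:core}
Under Assumption \ref{as:core}, $R=0$.
\end{Theorem}

\begin{proof}
If $Z$ is empty, set $\mu=1$.

\emph{Step 1: choice of scales.} For $0<t\le\delta$ let
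\[
E(t)=\int_{B_t\setminus Z}|Dw|^2,\qquad z(t)=|Z\cap B_t|,\qquad a(t)=t^4+z(t)+E(t).
\]
By (iii), $z(t)=o(t^2)$. Since $w$ is Lipschitz and vanishes on the axes,
\begin{equation}\label{eq:poinc}
\int_{B_t}|Dw|^2\le Ca(t),\qquad \int_{B_t}|w|^2\le Ct^2a(t).
\end{equation}
Let $t_n$ maximize the continuous function $a(t)/t^5$ on $[1/n,\delta]$, and put $a_n=a(t_n)$. The maximum is at least $n$, so $t_n\to0$. Moreover,
\begin{equation}\label{eq:doubling}
a(kt_n)\le k^5a_n\qquad\text{for all real }k\in[1,\delta/t_n].
\end{equation}

\emph{Step 2: along a subsequence, $E(kt_n)=o(a_n)$ for every fixed $k>0$.} Extend $w$ by zero where $x_1<0$ or $x_2<0$, and set $w_n(y)=w(t_ny)/\sqrt{a_n}$ and $Z_n=Z/t_n$. By \eqref{eq:poinc} and \eqref{eq:doubling}, a subsequence converges to some $v$, weakly in $W^{1,2}_{loc}(\R^2)$ and strongly in $L^2_{loc}(\R^2)$. Let $0\le\phi\in C_c^\infty(\R^2)$. The identity
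\[
\int\phi\det Dv=-\int v_1(\partial_1\phi\,\partial_2v_2-\partial_2\phi\,\partial_1v_2),
\]
which also holds for $w_n$, shows that $\int\phi\det Dw_n\to\int\phi\det Dv$. For fixed $k$, \eqref{eq:poinc}, \eqref{eq:doubling} and (iii) give
\[
\int_{B_{kt_n}}\big(|w|^2+|x|^4\big)+\int_{Z\cap B_{kt_n}}|\det Dw|=o(a_n).
\]
Hence, by \eqref{eq:det},
\begin{equation}\label{eq:limsup}
\kappa\limsup_n\int_{\R^2\setminus Z_n}\phi\,|Dw_n|^2\le\int\phi\det Dv .
\end{equation}
The measure of $Z_n$ tends to zero on bounded sets, so $\one_{\R^2\setminus Z_n}Dw_n$ also converges weakly to $Dv$. The left side of \eqref{eq:limsup} is therefore at least $\kappa\int\phi|Dv|^2$. As $\phi$ is arbitrary, $\det Dv\ge\kappa|Dv|^2$ a.e. Since $v$ vanishes outside the quadrant, (S) gives $v=0$. Now \eqref{eq:limsup}, with $\phi=1$ on $B_k$, proves the claim.

\emph{Step 3: the weight.} By (i), $\det(\omega A_1+A_2)$ is a real quadratic polynomial in $\omega$ without real roots. Take a root $\omega$ and set $\zeta=(\omega^{1/2},\omega^{-1/2})$, using the principal square root. Then $b:=\min_j\operatorname{Re}\zeta_j>0$ and $\zeta_1\zeta_2=1$. Choose $\ell\in\mathbb C^2\setminus\{0\}$ with $\ell^T(\zeta_1A_1+\zeta_2A_2)=0$, and let
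\[
\psi_n(x)=e^{-(\zeta_1x_1+\zeta_2x_2)/t_n}.
\]
By the choice of $\ell$,
\[
\psi_n\,\ell^TL\,Dw=\partial_1(\psi_n\ell^TA_1w)+\partial_2(\psi_n\ell^TA_2w).
\]
On integrating over $B_\delta$, only the two outer sides contribute. Thus
\begin{equation}\label{eq:transform}
\int_{B_\delta}\psi_n\,\ell^TL\,Dw=O(e^{-b\delta/t_n})=o(a_n).
\end{equation}

\emph{Step 4: the error.} Let $\mathcal E=L\,Dw+(x_1x_2+\mu\one_Z)R$ and $F(t)=\int_{B_t}|\mathcal E|$. The function $\mathcal E$ is bounded, and it tends to zero as $x\to0$ in $Z$. Also,
\[
\int_{B_t}|w|\le t\int_{B_t}|Dw|\le Ct\,z(t)+t^2\sqrt{E(t)}.
\]
So \eqref{eq:lin} gives $F(t)\le C\big(t^2\sqrt{E(t)}+E(t)+t^5\big)+o(z(t))$. It follows that $F\le Ca$ on $(0,\delta]$ and, by Step 2, that $F(kt_n)=o(a_n)$ for each fixed $k$. Since $|\psi_n(x)|\le e^{-b\max(x_1,x_2)/t_n}$, Fubini's theorem yields
\begin{equation}\label{eq:error}
\int_{B_\delta}|\psi_n|\,|\mathcal E|\le\int_0^\infty be^{-bk}F\big(\min(kt_n,\delta)\big)\,dk=o(a_n).
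\end{equation}
The last step is dominated convergence, as $F(\min(kt_n,\delta))\le C(1+k^5)a_n$ by \eqref{eq:doubling}. From \eqref{eq:transform} and \eqref{eq:error},
\begin{equation}\label{eq:main}
(\ell^TR)\,I_n=o(a_n),\qquad\text{where } I_n=\int_{B_\delta}\psi_n\,(x_1x_2+\mu\one_Z).
\end{equation}

\emph{Step 5: the main term.} Since $\zeta_1\zeta_2=1$, we have $\int_{B_\delta}\psi_nx_1x_2=t_n^4(1+o(1))$. Suppose that $Z$ is nonempty. Then $|\omega|^2=\det A_2/\det A_1=1$, so $\zeta_2=\bar\zeta_1$ and the phase of $\psi_n$ is a fixed multiple of $(x_1-x_2)/t_n$. By (iii), for fixed $k\ge1$ and large $n$, we have $\operatorname{Re}\psi_n\ge\frac12|\psi_n|$ on $Z\cap B_{kt_n}$. Moreover, $|\psi_n|\ge e^{-2}$ on $B_{t_n}$ and, as in \eqref{eq:error},
\[
\int_{Z\setminus B_{kt_n}}|\psi_n|\le a_n\int_k^\infty be^{-bs}s^5\,ds .
\]
As $k$ is arbitrary, we obtain, whether or not $Z$ is empty,
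\[
\operatorname{Re}I_n\ge t_n^4+\tfrac12\mu e^{-2}z(t_n)-o(a_n).
\]
By Step 2, $t_n^4+z(t_n)=a_n(1-o(1))$. Hence \eqref{eq:main} forces $\ell^TR=0$.

If $R\ne0$, then $\ell$ is a complex multiple of a real vector $\ell_0\neq0$. Taking imaginary parts in $\ell_0^T(\omega A_1+A_2)=0$ gives $\ell_0^TA_1=0$. This contradicts (i).
\end{proof}

If $w$ were smooth up to the corner, the conclusion would follow from comparing Taylor coefficients of order three. The point of Theorem \ref{th:core} is that one bounded derivative suffices. This is all the regularity that equilibrium behavior will provide.

\section{A Cournot game with exhaustible resources}\label{sec:model}

\subsection{Demand and technology}

There are two firms. We write $i$ for one of them and $j$ for the other. Firm $i$ holds a reserve $x_i\ge0$ and chooses an output $q_i\ge0$. The price is $P(Q)$, where $Q=q_1+q_2$. Output is drawn from the reserve, at zero cost, as long as the reserve lasts. Afterwards it is produced with the backstop at unit cost $c$. Thus
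\begin{equation}\label{eq:state}
x_i'(t)=-q_i(t)\,\one_{\{x_i(t)>0\}},
\end{equation}
and, for a discount rate $r>0$, firm $i$ maximizes
\begin{equation}\label{eq:payoff}
\int_0^\infty e^{-rt}\pi_i\,dt,\qquad \pi_i=q_i\big(P(Q)-c\,\one_{\{x_i=0\}}\big),
\end{equation}
with $\pi_i=0$ when $q_i=0$. Let $\rho(Q)=-QP''(Q)/P'(Q)$ be the relative prudence of demand.

\begin{Assumption}\label{as:demand}
\leavevmode
\begin{enumerate}[(i)]
\item $P\in C^4((0,\infty))$, $P'<0$ and $\rho<2$. Revenue $QP(Q)$ is bounded above and tends to $0$ as $Q\downarrow0$.
\item The backstop is costly but viable: $c>0$, and $P(2\bar q)+\bar qP'(2\bar q)=c$ for some $\bar q>0$.
\item With $\bar Q=2\bar q$ and $\bar\rho=\rho(\bar Q)$,
\[
\Delta:=(8-3\bar\rho)(3-\bar\rho)^2+\bar Q\rho'(\bar Q)\neq0 .
\]
\end{enumerate}
\end{Assumption}

Since $\bar\rho<2$, condition (iii) holds whenever $\bar Q\rho'(\bar Q)\ge-2$. In particular, the constant-prudence curves $P'(Q)=-Q^{-\rho}$, $P(1)=0$, with $\rho<2$, satisfy the Assumption for every $c\in(0,P(0+))$.

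Differentiation and (i) show that
\begin{equation}\label{eq:mono}
P(Q)+\tfrac12QP'(Q)\ \text{ is strictly decreasing},\qquad -Q^2P'(Q)\ \text{ is strictly increasing}.
\end{equation}
In an equilibrium of the static Cournot game with common cost $c$, the price exceeds $c$. Both firms are therefore active, and their first-order conditions give $q_1=q_2$. By \eqref{eq:mono}, the equilibrium must be $\bq=(\bar q,\bar q)$. Each firm then earns $g=-P'(\bar Q)\bar q^{\,2}>0$. We set $\bg=(g,g)$.

\subsection{Markov strategies and equilibrium}

A \emph{Markov profile} is a locally bounded Borel map $\varphi=(\varphi_1,\varphi_2):\R_+^2\to\R_+^2$. A pair $(q_i(\cdot),x(\cdot))$ is \emph{feasible for firm $i$} if $q_i(\cdot)\ge0$ is measurable and locally bounded, and $x(\cdot)$ is an absolutely continuous solution of \eqref{eq:state} with $q_j(t)=\varphi_j(x(t))$. We use the standard notion of equilibrium; see \citet[Chapter 4]{DJLS}.

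\begin{Definition}[Markov perfect equilibrium]\label{def:mpe}
A Markov profile $\varphi$ is an MPE if from every initial state there is a path $x(\cdot)$ such that, for $i=1,2$, the pair $(\varphi_i(x(\cdot)),x(\cdot))$ is feasible for firm $i$ and maximizes \eqref{eq:payoff} among its feasible pairs from that state. We call $x(\cdot)$ an equilibrium path, and we denote the maximal payoffs, as functions of the initial state, by $V=(V_1,V_2)$.
\end{Definition}

Feasible pairs can be shifted in time and concatenated. Hence, for every pair that is feasible for firm $i$ up to time $T$,
\begin{equation}\label{eq:dp}
V_i(x(0))\ge\int_0^Te^{-rt}\pi_i\,dt+e^{-rT}V_i(x(T)),
\end{equation}
with equality along equilibrium paths. The origin is absorbing, so $\varphi(0)=\bq$ and $rV(0)=\bg$.

Our regularity conditions only concern small reserves. Write $\tau=x_1+x_2$.

\begin{Definition}[Classes of strategies]\label{def:classes}
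Let $\varphi$ be a Markov profile.
\begin{enumerate}[(i)]
\item It is \emph{piecewise continuous} if there are $\delta>0$ and $\theta_0,\dots,\theta_K\in C^1([0,\delta])$, with $0=\theta_0(\tau)<\dots<\theta_K(\tau)=\tau$ for $\tau>0$, such that the restriction of $\varphi$ to each of the arcs and sectors
\begin{align*}
\Gamma_k&=\{x:\ x_1=\theta_k(\tau),\ 0<\tau<\delta\},\\
\Omega_k&=\{x:\ \theta_{k-1}(\tau)<x_1<\theta_k(\tau),\ 0<\tau<\delta\}
\end{align*}
is continuous and has a limit at the origin.
\item It is \emph{continuous within regimes} if (i) holds with $K=1$.
\item It is \emph{almost continuous} if, near the origin, its restrictions to the open quadrant and to each axis are continuous almost everywhere, with respect to area and length respectively.
\item It is \emph{active} if $\varphi_1$ and $\varphi_2$ are bounded away from zero near the origin.
\end{enumerate}
\end{Definition}

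The arcs in (i) may be tangent to each other. Class (ii) contains all continuous profiles, and all profiles that are Lipschitz separately on the open quadrant and on each open half-axis. Class (iii) contains class (i).

\subsection{A special case: linear demand}\label{sub:linear}

If $P(Q)=1-Q$, Assumption \ref{as:demand} holds for every $c\in(0,1)$, with $\bar q=(1-c)/3$, $g=\bar q^{\,2}$ and $\Delta=72$. In this case we measure outputs in units of $\bar q$, writing $q=\bar qu$ and $S=u_1+u_2$. The static Cournot outcome has $S=2$, and a monopolist with cost $c$ would choose $S=3/2$.

\section{Nonexistence of equilibrium}\label{sec:results}

Assumption \ref{as:demand} is in force throughout this section. We first reduce equilibrium behavior to a family of static games indexed by the state. We then bring the resulting equations into the form required by Theorem \ref{th:core}.

\subsection{Reduction to static games}

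For $q\in(0,\infty)^2$ and $y\in\R^2$, define the matrix $M(q,y)$ by
\begin{equation}\label{eq:M}
M_{ii}=P(Q)+q_iP'(Q),\qquad M_{ij}=\frac{-P'(Q)q_i^2-y_i}{q_j}\quad(j\ne i).
\end{equation}
Note that $M(\bq,\bg)=cI$. We write $(v\,|\,v')$ for the matrix with columns $v$ and $v'$.

\begin{Proposition}\label{pr:static}
Let $\varphi$ be an active, almost continuous MPE. Then $V$ is Lipschitz on some $B_\delta$, and
\begin{equation}\label{eq:interior}
M(\varphi,rV)=DV\qquad\text{a.e.\ in }B_\delta,
\end{equation}
\begin{equation}\label{eq:axes}
M(\varphi,rV)=
\begin{cases}
(ce_1\,|\,\partial_2V)&\text{a.e.\ on }B_\delta\cap\{x_1=0\},\\
(\partial_1V\,|\,ce_2)&\text{a.e.\ on }B_\delta\cap\{x_2=0\}.
\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
See Appendix \ref{app:dp}.
\end{proof}

The diagonal entries say that the firms play a static Cournot game. In this game the unit cost of firm $i$ is its scarcity rent $\partial_iV_i$ if it has reserves, and $c$ if it has none.

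\subsection{The Nash system near joint exhaustion}

The Jacobian determinant of $q\mapsto(M_{11},M_{22})$ at $\bq$ is $P'(\bar Q)^2(3-\bar\rho)\ne0$. So this map has a local $C^3$ inverse $q^*(s)$, defined for cost vectors $s$ near $(c,c)$. Let $G_i(s)=-P'(q_1^*+q_2^*)(q_i^*)^2$ be the corresponding profit. For matrices $p$ near $cI$, set
\[
H_i(p)=G_i(p_{11},p_{22})-q_j^*(p_{11},p_{22})\,p_{ij}.
\]
Then $p\mapsto(q^*(p_{11},p_{22}),H(p))$ is the local inverse of $M$. For outputs near $\bq$, equation \eqref{eq:interior} is thus the Nash system $rV=H(DV)$ of \citet{HHS}.

Let $L$ be the derivative of $H$ at $cI$. In Appendix \ref{app:comp} we compute
\begin{equation}\label{eq:L}
(Lp)_i=\bar q\,\big[(\gamma-2)p_{ii}+\gamma p_{jj}-p_{ij}\big],\qquad \gamma=\frac{4-\bar\rho}{2(3-\bar\rho)} .
\end{equation}
If $Lp=0$, the diagonal of $p$ determines the other two entries, and substitution gives
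\[
4\det p=\Big[1-\Big(\frac{2-\bar\rho}{3-\bar\rho}\Big)^2\Big](p_{11}+p_{22})^2+3(p_{11}-p_{22})^2 .
\]
Hence the determinant is a positive definite quadratic form on $\ker L$. By compactness of the unit sphere, there are $\kappa,C>0$ with
\begin{equation}\label{eq:coercive}
\det p\ge2\kappa|p|^2-C|Lp|^2\qquad\text{for all }p\in\R^{2\times2}.
\end{equation}
In particular, $\ker L$ contains no matrix of rank one, which is Assumption \ref{as:core}(i). We also note that $\det A_1=\det A_2=\bar q^{\,2}(2-\gamma)$.

\begin{Proposition}\label{pr:reduce}
Let $V$ be Lipschitz on $B_\delta$ with $rV(0)=\bg$, and let $(\varphi,V)$ satisfy \eqref{eq:interior} and \eqref{eq:axes}. Suppose that $\varphi(x)\to\bq$ as $x\to0$ along the axes, outside a set of zero length. Define
\[
w(x)=V(x)-V(x_1,0)-V(0,x_2)+V(0).
\]
Then $Dw=DV-cI+O(|x|)$. Moreover, there is $\eta>0$ such that, after reducing $\delta$, inequalities \eqref{eq:det} and \eqref{eq:lin} hold at almost every $x\in B_\delta$ where $|\varphi(x)-\bq|\le\eta$, with
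\begin{equation}\label{eq:R}
R=\frac{\alpha^2\Delta}{4(3-\bar\rho)^3P'(\bar Q)}\,(1,1)\neq0,\qquad \alpha=-\frac{rc}{(2-\gamma)\bar q}.
\end{equation}
\end{Proposition}

\begin{proof}
On $\{x_2=0\}$ near the origin, \eqref{eq:axes} gives $rV=H(\partial_1V\,|\,ce_2)$ a.e., with $\partial_1V\to ce_1$. The map $v\mapsto H(v\,|\,ce_2)$ has the invertible derivative $A_1$ at $ce_1$. So $V(\cdot,0)$ solves an ordinary differential equation with $C^3$ right-hand side. It is therefore $C^4$, and $\partial_1V(0)=ce_1$. Likewise, $V(0,\cdot)$ is $C^4$ and $\partial_2V(0)=ce_2$.

Let $\Pi=V-w$. Then $D\Pi(x)=(\partial_1V(x_1,0)\,|\,\partial_2V(0,x_2))=cI+O(|x|)$, which proves the first claim. By \eqref{eq:axes}, the $C^3$ function $f=H(D\Pi)-r\Pi$ vanishes on both axes. Hence $f=x_1x_2R+O(|x|^3)$ with $R=\partial_1\partial_2f(0)$. We show in Appendix \ref{app:comp} that this vector is given by \eqref{eq:R}.

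Now take $\eta$ and $\delta$ small. Where $|\varphi-\bq|\le\eta$, equation \eqref{eq:interior} gives $rV=H(DV)$ and $|Dw|\le C(\eta+\delta)$. By Taylor's formula,
\[
rw-f=H(D\Pi+Dw)-H(D\Pi)=L\,Dw+O\big(|x|\,|Dw|+|Dw|^2\big).
\]
This is \eqref{eq:lin}. It also gives $|L\,Dw|\le C(|w|+|x|^2)+C(\eta+\delta)|Dw|$. Inserting this in \eqref{eq:coercive} gives \eqref{eq:det}, once $\eta$ and $\delta$ are small enough.
\end{proof}

The function $w$ measures the interaction between the two stocks in the value functions. The vector $R$ is the leading error made by treating these stocks as if their effects were additive. It is proportional to $r^2c^2$.

\subsection{Continuous strategies}

A priori, outputs could jump when a firm changes technology. The next result shows that such jumps must vanish as reserves become small.

\begin{Proposition}\label{pr:limits}
If an MPE $\varphi$ is continuous within regimes, then $\varphi(x)\to\bq$ as $x\to0$ in $\R_+^2$.
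\end{Proposition}

\begin{proof}
See Appendix \ref{app:limits}.
\end{proof}

\begin{Theorem}[Continuous strategies]\label{th:cont}
Under Assumption \ref{as:demand}, for every $r>0$, the game has no MPE that is continuous within regimes. In particular, it has no continuous MPE.
\end{Theorem}

\begin{proof}
By Proposition \ref{pr:limits}, such an MPE is active, so Propositions \ref{pr:static} and \ref{pr:reduce} apply. On a small square we have $|\varphi-\bq|\le\eta$ everywhere. Thus Assumption \ref{as:core} holds with $Z$ empty and $R\ne0$. This contradicts Theorem \ref{th:core}.
\end{proof}

\begin{Corollary}\label{cor:pde}
There is no $\delta>0$ for which the problem
\[
rV=H(DV)\ \text{ in }B_\delta,\qquad \partial_iV=ce_i\ \text{ on }B_\delta\cap\{x_i=0\},\quad i=1,2,
\]
has a solution $V\in C^1(B_\delta;\R^2)$.
\end{Corollary}

\begin{proof}
A solution has $DV(0)=cI$ and $rV(0)=\bg$. Near the origin, $\varphi=q^*(\partial_1V_1,\partial_2V_2)$ is continuous and satisfies \eqref{eq:interior} and \eqref{eq:axes}. Proposition \ref{pr:reduce} and Theorem \ref{th:core} again give a contradiction.
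\end{proof}

\subsection{Discontinuous strategies}

We now take $P(Q)=1-Q$ and use the notation of Section \ref{sub:linear}. For $u\in(0,\infty)^2$ we have $M(\bar qu,\bg)=cI+\bar qN(u)$, where
\[
N(u)=\begin{pmatrix}3-S-u_1&(u_1^2-1)/u_2\\ (u_2^2-1)/u_1&3-S-u_2\end{pmatrix}.
\]
The determinant factors as
\begin{equation}\label{eq:factor}
\det N(u)=\frac{S-1}{u_1u_2}\,\big[S+1+(2S-7)u_1u_2\big].
\end{equation}
The bracket is positive unless $u=(1,1)$. This is clear if $S\ge7/2$. Otherwise, $u_1u_2\le S^2/4$ shows that it is at least $(S-2)^2(2S+1)/4$, with equality only if $u_1=u_2$.

Along a curve on which outputs jump, the derivative of $V$ is the same from both sides. So \eqref{eq:factor} suggests that a jump away from the Cournot outputs must halve total output. The next result confirms this, and shows that it can only happen in a cusp around the diagonal.

\begin{Proposition}\label{pr:sectors}
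Let demand be linear, and let $\varphi$ be an active, piecewise continuous MPE. In each sector $\Omega_k$, the limit of $\varphi$ at the origin is $\bq$ or $\bq/2$. In the second case, $\theta_{k-1}'(0)=\theta_k'(0)=1/2$.
\end{Proposition}

\begin{proof}
See Appendix \ref{app:sectors}.
\end{proof}

\begin{Theorem}[Discontinuous strategies]\label{th:disc}
Let $P(Q)=1-Q$, $c\in(0,1)$ and $r>0$.
\begin{enumerate}[(i)]
\item There is no active, piecewise continuous MPE.
\item There is no active, almost continuous MPE with $\liminf_{x\to0}(\varphi_1+\varphi_2)(x)>\bar q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In both cases Proposition \ref{pr:static} applies. Almost everywhere on $\{x_1=0\}$, \eqref{eq:axes} gives $\varphi_2^2=rV_2$ and $\varphi_1=(1-c-\varphi_2)/2$. So $\varphi\to\bq$ along this axis outside a null set, and likewise along the other. Hence Proposition \ref{pr:reduce} applies, with $R=-\frac23\alpha^2(1,1)$. Together with \eqref{eq:interior}, it gives
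\begin{equation}\label{eq:DwN}
Dw=\bar qN(\varphi/\bar q)+O(|x|)\qquad\text{a.e.}
\end{equation}

(i) Let $Z$ be the union of the sectors with limit $\bq/2$, intersected with a small $B_\delta$. By Proposition \ref{pr:sectors}, $|\varphi-\bq|\le\eta$ a.e.\ outside $Z$, so Assumption \ref{as:core}(ii) holds. On $Z$ we have $x_1-x_2=o(|x|)$, the map $w$ is $C^1$, and
\[
Dw\to p^0:=\frac{3\bar q}{2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Here $\det p^0=0$. By \eqref{eq:L} with $\gamma=2/3$, we have $Lp^0=\frac12\bar q^{\,2}(1,1)=-\mu R$, where $\mu=3\bar q^{\,2}/(4\alpha^2)>0$. So Assumption \ref{as:core}(iii) holds too. This contradicts Theorem \ref{th:core}.

(ii) Near the origin, the values of $\varphi/\bar q$ with $|\varphi-\bq|>\eta$ lie in a compact subset of $\{u\in(0,\infty)^2:S>1\}\setminus\{(1,1)\}$. At such points, \eqref{eq:factor} and \eqref{eq:DwN} show that $\det Dw$ and $|Dw|$ lie between two positive constants, for small $\delta$. So \eqref{eq:det} and \eqref{eq:lin} hold there as well, with a smaller $\kappa$ and a larger $C$. Theorem \ref{th:core}, with $Z$ empty, gives a contradiction.
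\end{proof}

Part (ii) covers, in particular, every active, almost continuous profile whose price near exhaustion does not exceed the monopoly price $(1+c)/2$. In part (i), the sign of $\mu$ is essential. A thin region of low output adds to the defect $R$, whereas an equilibrium would need to cancel it.

\section{Unequal costs and more firms}\label{sec:ext}

We keep linear demand in this section. Our first observation is that the obstruction does not come from symmetry.

\begin{Remark}[Unequal backstop costs]
Let the backstop costs be $c_1,c_2>0$, with $\bar q_i=(1-2c_i+c_j)/3>0$ for both firms. A continuous MPE tends to $\varphi(0)=(\bar q_1,\bar q_2)$ at the origin. The proofs of Propositions \ref{pr:static} and \ref{pr:reduce} apply with $\operatorname{diag}(c_1,c_2)$ in place of $cI$. Now
\[
(Lp)_i=-\tfrac43\bar q_ip_{ii}+\tfrac23\bar q_ip_{jj}-\bar q_jp_{ij},
\]
so the determinant on $\ker L$ is the same positive definite form in $(p_{11},p_{22})$ as before. Formula \eqref{eq:Rgeneral} below gives $R_1=-\frac29\alpha_1\alpha_2(2+\bar q_1/\bar q_2)\ne0$, where $\alpha_i=-3rc_i/(4\bar q_i)$. By Theorem \ref{th:core}, with $Z$ empty, there is no continuous MPE.
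\end{Remark}

With $n$ firms and a common cost $c\in(0,1)$, the static outputs for costs near $c$ are $q_i^*(s)=(1+\sum_ks_k)/(n+1)-s_i$. The Nash system on $[0,\delta]^n$ reads
\begin{equation}\label{eq:nfirms}
rV_i=q_i^2-\sum_{k\ne i}q_k\,\partial_kV_i,\qquad \partial_kV=ce_k\ \text{ on }\{x_k=0\},
\end{equation}
where $q=q^*(\partial_1V_1,\dots,\partial_nV_n)$. Theorem \ref{th:core} does not cover this system, but the underlying incompatibility persists.

\begin{Proposition}
For every $n\ge2$ and $\delta>0$, system \eqref{eq:nfirms} has no solution in $C^3([0,\delta]^n;\R^n)$.
\end{Proposition}

\begin{proof}
All derivatives are taken at the origin, where $q_i=\bar q:=(1-c)/(n+1)$. Differentiating the boundary conditions tangentially gives $\partial_k\partial_lV=0$ for $k\ne l$, and $\partial_1\partial_2\partial_kV=0$ for all $k$. Applying $\partial_i$ to equation $i$ gives $\partial_iq_i=n\beta$, where $\beta=rc/(2n\bar q)>0$. The formula for $q^*$ then gives $\partial_iq_k=-\beta$ for $k\ne i$. Applying $\partial_2$ to the first equation gives $\partial_2^2V_1=-2\beta$. Finally, applying $\partial_1\partial_2$ to it gives
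\[
0=2\,\partial_1q_1\,\partial_2q_1-\partial_1q_2\,\partial_2^2V_1=-2(n+1)\beta^2,
\]
which is impossible.
\end{proof}

\section{Conclusions}\label{sec:concl}

The deterministic Cournot duopoly with finite reserves and a viable backstop has no continuous MPE under Assumption \ref{as:demand}. Under linear demand, it has no active, piecewise continuous MPE either. The cause is local: the Nash system is elliptic at the point of joint exhaustion, and the games on the two axes impose incompatible data on it. Since an MPE must prescribe equilibrium play at every state, the conclusion holds however large the state space is. Asymptotic and numerical solutions of this model therefore cannot be justified as approximations to an exact continuous equilibrium, although they may well describe approximate equilibria.

Three questions remain open. The first is whether an equilibrium exists among more irregular strategies, or among discontinuous ones under which a firm withdraws for a time. The second concerns the game without a backstop, in which outputs vanish at the corner and the Nash system degenerates. The third is whether continuous equilibria exist with three or more firms.

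\begin{small}

\appendix

\section{Dynamic programming: proof of Proposition \ref{pr:static}}\label{app:dp}

Choose $\delta$ so that $0<\underline m\le\varphi_i\le\overline m$ on $B_\delta$, and so that the continuity condition of Definition \ref{def:classes}(iii) holds there. Paths that start in $B_\delta$ stay in it, and profits are bounded on bounded sets of outputs. Hence $V$ is bounded on $B_\delta$.

\emph{The axes.} Consider $\{x_1=0\}$. In this paragraph we use the lower bound only for $\varphi_2$. If $0\le x_2'<x_2$, the equilibrium path from $(0,x_2)$ reaches $(0,x_2')$ within time $(x_2-x_2')/\underline m$. By equality in \eqref{eq:dp}, $V$ is Lipschitz on this axis, including the origin. Take a point of the open half-axis at which the restriction of $\varphi$ is continuous and that of $V$ is differentiable. Let $q$ be the value of $\varphi$ there. Either firm can produce a constant $v\ge0$ for a short time, and the choice of firm 1 does not affect the state. Dividing \eqref{eq:dp} by $T$ and letting $T\downarrow0$, we get
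\[
rV_1\ge v\big(P(v+q_2)-c\big)-q_2\partial_2V_1,\qquad rV_2\ge v\big(P(q_1+v)-\partial_2V_2\big),
\]
with equality for $v=q_1$ and $v=q_2$ respectively. Therefore
\begin{equation}\label{eq:axisfoc}
\begin{gathered}
P(Q)+q_1P'(Q)\le c,\quad\text{with equality if }q_1>0,\\
\partial_2V_2=P(Q)+q_2P'(Q),\qquad rV_2=-P'(Q)q_2^2 .
\end{gathered}
\end{equation}
If $q_1>0$, we also get $rV_1=-P'(Q)q_1^2-q_2\partial_2V_1$. This proves \eqref{eq:axes}, the other axis being symmetric.

\emph{Steering.} Let $x\in B_\delta$ and $h\in(0,\infty)^2$, with $x-h$ in the open quadrant. Firm $i$ can move the state along the segment from $x$ to $x-h$ by producing $(h_i/h_j)\varphi_j$. Indeed, the path is $x-\lambda(t)h$, where $\lambda(\cdot)$ is the inverse of the bi-Lipschitz function
\[
\lambda\mapsto\int_0^\lambda\frac{h_j}{\varphi_j(x-sh)}\,ds .
\]
The time needed is at most $h_j/\underline m$.

\emph{Lipschitz continuity.} Let $x,x'\in(0,\delta]^2$ and $d=\max_i|x_i-x_i'|>0$. Suppose that $2\overline md/\underline m<\min_ix_i$. Follow the equilibrium path from $x$ for time $2d/\underline m$, arriving at a point $y$ of the open quadrant. Then $V_i(x)\le V_i(y)+Cd$. Both components of $h=x'-y$ lie in $[d,(1+2\overline m/\underline m)d]$. So firm $i$ can steer from $x'$ to $y$ with bounded output in time at most $Cd$, and $V_i(x')\ge V_i(y)-Cd$. Exchanging $x$ and $x'$ shows that $V$ is locally Lipschitz on $(0,\delta]^2$ with a uniform constant. It is therefore Lipschitz on this convex set.

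Next, the equilibrium path from $x$ reaches an axis, at a point $y$, within time $\min_ix_i/\underline m$. Thus $|x-y|+|V(x)-V(y)|\le C\min_ix_i$. Since $V$ is continuous on the union of the axes, it is continuous on $B_\delta$, and hence Lipschitz there.

\emph{The interior.} By Rademacher's theorem, at almost every $x$ the function $V$ is differentiable and $\varphi$ is continuous. Let $q=\varphi(x)$ and $v>0$. Let firm $i$ steer in the direction $h$ with $h_i/h_j=v/q_j$. Its output tends to $v$ as $t\downarrow0$, so \eqref{eq:dp} gives
\[
rV_i\ge v\big(P(v+q_j)-\partial_iV_i\big)-q_j\partial_jV_i .
\]
The equilibrium path gives equality for $v=q_i>0$. The first-order condition is $\partial_iV_i=P(Q)+q_iP'(Q)$. Substituting it gives $rV_i=-P'(Q)q_i^2-q_j\partial_jV_i$. This is \eqref{eq:interior}. \qed

\section{Computation of $L$ and $R$}\label{app:comp}

We write $q$ for $q^*(s)$, $\sigma=q_1/Q$ and $G_{i,k}=\partial G_i/\partial s_k$. Differentiating $P(Q)+q_iP'(Q)=s_i$ gives
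\[
dq_i=\frac{ds_i}{P'}-\Big(1-\frac{\rho q_i}{Q}\Big)dQ,\qquad dQ=\frac{ds_1+ds_2}{(3-\rho)P'} .
\]
Since $G_1=q_1(P(Q)-s_1)$, we have $dG_1=-q_1ds_1+q_1P'dq_2$. Hence
\begin{equation}\label{eq:G}
G_{1,2}=q_1\,\frac{2-\rho\sigma}{3-\rho},\qquad G_{1,1}=G_{1,2}-2q_1 .
\end{equation}
At $\sigma=1/2$, this proves \eqref{eq:L}.

Let $\alpha_i=\partial_i^2V_i(0)$, computed along the corresponding axis. On $\{x_1=0\}$ we have
\[
rV_2=G_2(c,\partial_2V_2),\qquad rV_1=G_1(c,\partial_2V_2)-q_2^*(c,\partial_2V_2)\,\partial_2V_1 .
\]
We differentiate at the origin, where $\partial_2V=ce_2$, and argue likewise on the other axis. This gives
\[
\alpha_i=\frac{rc}{G_{i,i}},\qquad \partial_2^2V_1(0)=\frac{G_{1,2}}{q_2}\,\alpha_2 .
\]
By \eqref{eq:G}, $\alpha_1=\alpha_2=\alpha$. The first component of $f=H(D\Pi)-r\Pi$ is
\[
f_1(x)=G_1(s)-q_2^*(s)\,\partial_2V_1(0,x_2)-r\Pi_1(x),\qquad s=\big(\partial_1V_1(x_1,0),\,\partial_2V_2(0,x_2)\big).
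\]
Since $\partial_1\partial_2\Pi=0$ and $\partial_2V_1(0)=0$,
\begin{equation}\label{eq:Rgeneral}
R_1=\alpha_1\alpha_2\Big(\frac{\partial G_{1,2}}{\partial s_1}-\frac{\partial q_2}{\partial s_1}\,\frac{G_{1,2}}{q_2}\Big)
=\alpha_1\alpha_2\,q_2\,\frac{\partial\Psi}{\partial s_1},\qquad\text{where } \Psi=\frac{G_{1,2}}{q_2}.
\end{equation}
By \eqref{eq:G}, $\Psi=\sigma(2-\rho\sigma)/\big((1-\sigma)(3-\rho)\big)$. At $\sigma=1/2$,
\[
\frac{\partial\Psi}{\partial\sigma}=\frac{8-3\rho}{3-\rho},\qquad
\frac{\partial\Psi}{\partial\rho}=\frac1{2(3-\rho)^2},\qquad
\frac{\partial\sigma}{\partial s_1}=\frac1{2QP'},\qquad
\frac{\partial\rho}{\partial s_1}=\frac{\rho'}{(3-\rho)P'} .
\]
The third formula uses $q_1-q_2=(s_1-s_2)/P'$. Therefore
\[
\frac{\partial\Psi}{\partial s_1}(c,c)=\frac{\Delta}{2(3-\bar\rho)^3\,\bar QP'(\bar Q)} .
\]
Since $\bar Q=2\bar q$, and $R_2=R_1$ by symmetry, this proves \eqref{eq:R}.

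\section{Equilibrium outputs near joint exhaustion}

We write $W=V-V(0)$. Inequality \eqref{eq:dp}, and the equality along equilibrium paths, remain true with $W_i$ in place of $V_i$ and $\pi_i-g$ in place of $\pi_i$.

\subsection{Proof of Proposition \ref{pr:limits}}\label{app:limits}

Let $\overline m$ bound the outputs near the origin. Since $\pi_i\le q_iP(q_i)$, we have $\pi_i\le g/2$ whenever $q_i$ is small enough.

\emph{The axes.} Let $\hat q$ be the limit of $\varphi$ along $\{x_1=0\}$. By producing at unit rate until exhaustion, firm 2 secures $W_2(0,x_2)\ge-Cx_2$. Suppose that $\hat q_2=0$, and fix a small $\varepsilon>0$. For small $x_2$, the equilibrium path takes at least $x_2/\varepsilon$ to reach the origin, and meanwhile $\pi_2\le g/2$. So
\[
W_2(0,x_2)\le-\frac g{2r}\big(1-e^{-rx_2/\varepsilon}\big).
\]
Letting $x_2\downarrow0$ gives $g/(2\varepsilon)\le C$, which fails for small $\varepsilon$. Hence $\hat q_2>0$, and \eqref{eq:axisfoc} applies. With $\hat Q=\hat q_1+\hat q_2$, we obtain in the limit
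\[
P(\hat Q)+\hat q_1P'(\hat Q)\le c\ \ (\text{with equality if }\hat q_1>0),\qquad -P'(\hat Q)\hat q_2^{\,2}=g .
\]
If $\hat Q>\bar Q$, the first relation and \eqref{eq:mono} give $\hat q_1<\hat Q/2$. Then $-P'(\hat Q)\hat q_2^{\,2}>-P'(\hat Q)\hat Q^2/4>g$, a contradiction. If $\hat Q<\bar Q$, all these strict inequalities are reversed. So $\hat Q=\bar Q$, and then $\hat q=\bq$. The same holds on the other axis. By \eqref{eq:axes}, whose proof involved only the axes,
\begin{equation}\label{eq:Waxes}
W(x)=cx+o(|x|)\qquad\text{on the axes.}
\end{equation}

\emph{The interior.} Now let $\hat q$ be the limit within the open quadrant, and suppose that $\hat q_1=0$. Start from $x=t(\varepsilon,1)$, with $\varepsilon\in(0,1)$ fixed and $t\downarrow0$. If firm 1 produces at unit rate, a path exists by Peano's theorem, and it reaches an axis within time $\varepsilon t$. By \eqref{eq:Waxes}, $W_1(x)\ge-C\varepsilon t-o(t)$, where $C$ does not depend on $\varepsilon$. On the other hand, for small $t$ the equilibrium path stays in the open quadrant for a time at least $t/\overline m$. While it does so, $\pi_1\le g/2$. By \eqref{eq:Waxes} again,
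\[
W_1(x)\le-\frac{g}{2\overline m}\,t+c\varepsilon t+o(t).
\]
The two bounds are incompatible for small $\varepsilon$. Hence $\hat q_1>0$, and likewise $\hat q_2>0$.

Thus $\varphi$ is active. Proposition \ref{pr:static} now gives $W(x)=M(\hat q,\bg)x+o(|x|)$ on $B_\delta$. Comparing with \eqref{eq:Waxes}, we get $M(\hat q,\bg)=cI$. The diagonal entries give $\hat q_1=\hat q_2$, and \eqref{eq:mono} gives $\hat q=\bq$. \qed

\subsection{Proof of Proposition \ref{pr:sectors}}\label{app:sectors}

For $\sigma\in[0,1]$ let $b(\sigma)=(\sigma,1-\sigma)$. For $u\in(0,\infty)^2$, direct expansion shows that $y=N(u)b(\sigma)$ satisfies
\begin{align}
y_1+y_2&=(S-1)\Big[\sigma\,\frac{u_2+1}{u_1}+(1-\sigma)\frac{u_1+1}{u_2}-2\Big],\label{eq:sum}\\
u_2y_1-u_1y_2&=(2S-3)(u_1-\sigma S)+2\sigma-1,\label{eq:cross}\\
y&=(3\sigma-1-u_1)(1,-1)\qquad\text{if }S=1.\label{eq:half}
\end{align}
By \eqref{eq:factor} and \eqref{eq:half},
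\begin{equation}\label{eq:kernel}
N(u)b(\sigma)=0\quad\Longrightarrow\quad u=(1,1)\ \text{ or }\ u=(3\sigma-1,\,2-3\sigma).
\end{equation}

\emph{Step 1: matching along the arcs.} Let $\bar qu^k$ be the limit of $\varphi$ in $\Omega_k$, and let $\sigma_k=\theta_k'(0)$. Then $0=\sigma_0\le\dots\le\sigma_K=1$. By Proposition \ref{pr:static}, $V$ is Lipschitz. It is $C^1$ in $\Omega_k$, where $DV\to cI+\bar qN(u^k)$. For $0<\lambda<1$, the curve $x_1=(1-\lambda)\theta_{k-1}(\tau)+\lambda\theta_k(\tau)$ lies in $\Omega_k$. Integrating along these curves and using continuity, we get
\begin{equation}\label{eq:Wsector}
W(x)-cx=\bar qN(u^k)x+o(|x|)\qquad\text{on the closure of }\Omega_k .
\end{equation}
On the axes, \eqref{eq:Waxes} holds by \eqref{eq:axes}, as at the start of the proof of Theorem \ref{th:disc}. Setting $u^0=u^{K+1}=(1,1)$, we obtain
\begin{equation}\label{eq:match}
N(u^k)b(\sigma_k)=N(u^{k+1})b(\sigma_k),\qquad k=0,\dots,K .
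\end{equation}

Suppose that some limit differs from $(1,1)$. Let $k$ and $l$ be the first and the last index for which this happens. By \eqref{eq:kernel} and \eqref{eq:match}, $u^k=(3\sigma_{k-1}-1,\,2-3\sigma_{k-1})$ and $u^l=(3\sigma_l-1,\,2-3\sigma_l)$. Since outputs are positive, $1/3<\sigma_{k-1}\le\sigma_l<2/3$.

It suffices to prove that $\sigma_{k-1}\ge1/2$. Indeed, exchanging the firms then gives $\sigma_l\le1/2$, so that $\sigma_{k-1}=\dots=\sigma_l=1/2$. By \eqref{eq:kernel} and \eqref{eq:match}, each of $u^k,\dots,u^l$ is then $(1,1)$ or $(\frac12,\frac12)$, as claimed.

\emph{Step 2: an attracting arc.} Suppose that $\sigma_{k-1}<1/2$. Let $m$ be the largest index with $u^k=\dots=u^m$. Put $\sigma=\sigma_m\in(1/3,2/3)$, so that $m<K$, and put $h=3(\sigma-\sigma_{k-1})\ge0$. Then
\begin{equation}\label{eq:h}
h+1-2\sigma\ge1-2\sigma_{k-1}>0 .
\end{equation}
By \eqref{eq:half} and \eqref{eq:match}, $N(u)b(\sigma)=h(1,-1)$ for both $u=u^m$ and $u=u^{m+1}$. For both, \eqref{eq:cross} becomes
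\begin{equation}\label{eq:drift}
(2S-3)(u_1-\sigma S)=hS+1-2\sigma .
\end{equation}
For $u=u^m$ we have $S=1$, so \eqref{eq:h} gives $u_1-\sigma S<0$.

For $u=u^{m+1}\ne u^m$ we have $S\ne1$, by \eqref{eq:half}. So the bracket in \eqref{eq:sum} vanishes. Let $\nu=2\sqrt{\sigma(1-\sigma)}>4/5$. The arithmetic--geometric mean and Cauchy--Schwarz inequalities give
\[
2=\Big(\sigma\frac{u_2}{u_1}+(1-\sigma)\frac{u_1}{u_2}\Big)+\Big(\frac\sigma{u_1}+\frac{1-\sigma}{u_2}\Big)\ge\nu+\frac{1+\nu}{S}.
\]
Hence $S\ge(1+\nu)/(2-\nu)>3/2$. Now \eqref{eq:h} and \eqref{eq:drift} give $u_1-\sigma S>0$.

Let $\chi(x)=x_1-\theta_m(\tau)$, which is negative in $\Omega_m$ and positive in $\Omega_{m+1}$. Along an equilibrium path, $\frac{d}{dt}\chi=-\varphi_1+\theta_m'(\tau)(\varphi_1+\varphi_2)$. In each of the two sectors this tends to $-\bar q(u_1-\sigma S)$ at the origin. Thus, near the origin, $|\chi|$ is strictly decreasing in both sectors. A path leaving $\Gamma_m$ would first have to enter one of them. So an equilibrium path that starts on $\Gamma_m$, close to the origin, stays on $\Gamma_m$ until it reaches the origin.

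\emph{Step 3: payoffs on the arc.} Let $\bar qu$ now be the limit of $\varphi$ along $\Gamma_m$, and let $T$ be the time needed to reach the origin from $x\in\Gamma_m$. Then $x=T\bar qu+o(T)$, so $u=S\,b(\sigma)$. Since $1-c=3\bar q$, equality in \eqref{eq:dp} gives
\[
W_i(x)-cx_i=T\bar q^{\,2}\big(u_i(3-S)-1\big)+o(T).
\]
Comparing this with \eqref{eq:Wsector} for $\Omega_m$, we find
\[
u_1(3-S)-1=hS,\qquad u_2(3-S)-1=-hS .
\]
The sum of these equations gives $S\in\{1,2\}$. Their difference gives $2h=(2\sigma-1)(3-S)$. As $h\ge0$, it follows that $2\sigma-1\ge0$ and $h\le2\sigma-1$. This contradicts \eqref{eq:h}. \qed

\end{small}

\end{document}
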